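\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Sp}{\mathop{\rm Sp}\nolimits}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Spectral sets modulo finite rank:\\ a min--max form of Crouzeix's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crouzeix's inequality bounds the largest singular value of $f(A)$ by twice the maximum of $|f|$ on the numerical range of $A$. We prove a Courant--Fischer principle for the other singular values. Given any subspace $E$ of dimension $k$, keep only those Rayleigh quotients of $A$ that come from unit vectors whose component in $E$ has norm at most $\eps$. For $j>Mk$, the $j$th singular value of $f(A)$ is at most $2(1+Mk/j)$ times the maximum of $|f|$ on this smaller set. The number $M$ depends only on $\eps$, and the factor $2$ is optimal. The smaller set is also a complete $M$-spectral set for the vectors of a fixed subspace of codimension at most $Mk$. Applications include low rank perturbations, functions with poles in the numerical range, and GMRES when the numerical range contains the origin.
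\end{abstract}

\paragraph{Mathematical subject classifications\,:} 47A25 ; 47A12 ; 15A18 ; 65F10

\noindent{\bf Keywords\,:} numerical range, spectral set, singular values, min--max principle

\section{Introduction}
Let $A$ be a matrix acting on $H=\C^n$, with spectrum $\Sp(A)$ and numerical range $W(A)=\{\langle Ax,x\rangle: \|x\|=1\}$. We write $\|F\|_X=\sup_{z\in X}\|F(z)\|$. For every scalar or matrix-valued function $F$ holomorphic near $W(A)$,
\begin{equation}\label{crz}
\|F(A)\|\leq 2\,\|F\|_{W(A)} .
\end{equation}
Crouzeix \cite{cr} proved this with the constant $11.08$, and Crouzeix and Palencia \cite{crpa} with $1+\sqrt2$. The constant $2$ is due to Jin \cite{jin} and to Lorist and Schwenninger \cite{losc} in the scalar case, where it holds for all bounded Hilbert space operators, and to OpenAI \cite{oai} in the matrix-valued case. We need the value $2$ only for scalar functions, in section 5. Everywhere else the constant of \cite{cr} would do.

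The weakness of \eqref{crz} is that a single direction of $H$ can make $W(A)$ arbitrarily large. The inequality says nothing about GMRES once $0\in W(A)$, and nothing about $f(A)$ once $f$ has a pole in $W(A)$. This led Crouzeix and Greenbaum \cite{cg} to cut a disk out of $W(A)$. Further $K$-spectral sets of this kind, and better constants, are found in \cite{gw,cg2,puts}. All these results estimate the norm of $f(A)$, so they must still account for the worst direction.

For a positive semidefinite matrix, the Courant--Fischer theorem allows one to discard $k$ directions at the price of $k$ eigenvalues. We show that a similar exchange is possible for arbitrary functions of arbitrary matrices. Let $E$ be a subspace of dimension $k<n$, let $\Pi$ be the orthogonal projection onto $E$, and set
\[
W_\eps(A,E):=\{\langle Ax,x\rangle\,:\ \|x\|=1,\ \|\Pi x\|\leq\eps\}.
\]
This set lies within distance $3\eps\|A\|$ of the numerical range of the compression of $A$ to $E^\perp$. We denote singular values by $s_1\geq s_2\geq\cdots$.

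\begin{theorem}\label{th1}
For each $\eps\in(0,1)$ there is a number $M=M(\eps)$ with the following property. For every matrix $A$, every subspace $E$ of dimension $k$, and every $f$ holomorphic near $W_\eps(A,E)\cup\Sp(A)$,
\begin{equation}\label{main}
s_j(f(A))\leq 2\Big(1+\frac{Mk}{j}\Big)\,\|f\|_{W_\eps(A,E)},\qquad Mk<j\leq n.
\end{equation}
\end{theorem}

The case $k=0$, $j=1$ is the scalar inequality \eqref{crz}. Since $E$ is arbitrary, we obtain for polynomials $f$ the min--max bound
\[
s_j(f(A))\leq 3\ \min_{\dim E=k}\ \max_{\|x\|=1,\ \|\Pi x\|\leq\eps}\ |f(\langle Ax,x\rangle)|,\qquad 2Mk<j\leq n .
\]
The number $M$ does not depend on $n$, on $f$, on the shape of the sets, or on the size of $f$ on the rest of $W(A)$. The factor $2$ in \eqref{main} cannot be lowered, and nothing of the kind holds for $\eps=0$; see section 6.

If we accept a larger constant, the exceptional directions can be chosen once for all functions, including matrix-valued ones.

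\begin{theorem}\label{th2}
The number $M(\eps)$ can be chosen so that, for all $A$ and $E$ as above, there are subspaces $H_1\subset H_0$ of codimension at most $Mk$ in $H$ with the following properties. The subspace $H_0$ is invariant under $A$, and $A_0=A|_{H_0}$ has its spectrum in $W_\eps(A,E)$. For every $m$ and every $m\times m$ matrix function $F$ holomorphic near $W_\eps(A,E)$,
\begin{align}
\|F(A_0)x\|&\leq M\,\|F\|_{W_\eps(A,E)}\,\|x\|\qquad\text{for }x\in H_1\otimes\C^m,\label{h1}\\
\|F(A_0)\|&\leq M e^{Mk}\,\|F\|_{W_\eps(A,E)}.\label{h0}
\end{align}
\end{theorem}

We know of no earlier result of this type for general $f$. For the exponential, the singular values of $e^A$ are weakly majorized by those of $e^{\Re A}$ \cite[Theorem IX.3.1]{bh}. Baker, Embree and Sabino \cite{bes} relate singular values of Lyapunov solutions to the eigenvalues of $\Re A$. Hansmann \cite{ha} bounds the eigenvalues that a perturbation can move out of a numerical range; our count of the codimension of $H_0$ is an argument of the same kind. In GMRES analysis, numerical ranges have been restricted to invariant subspaces \cite{em} and to deflated problems \cite{spsz}, and compact perturbations are treated in \cite{bl}. Here $E$ need not be invariant, and the bounds concern the original matrix.

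The proof covers the unwanted part of $W(A)$ with disks. Their number is uncontrolled, so a bound that grows with the number of disks, as in \cite{gw,cg2}, would be of no use. Instead we attach a function $b_i$ to each disk, in such a way that the $b_i$ are square summable. In what follows $\tau\in(0,1)$,
\[
\rho:=(1+\tau/42)^{1/3},
\]
and $C$ denotes a quantity, changing from line to line, that depends only on $\tau$ and is bounded by a fixed power of $2/\tau$. We write $D(z,r)$ for an open disk and $b[z,\zeta]$ for a divided difference.

\begin{lemma}\label{geo}
Let $\Omega$ be a compact convex set with $C^1$ boundary, let $X$ be a nonempty compact convex subset of its interior, and let $Y=(1{-}\tau)X+\tau\Omega$. There are finitely many points $\zeta_i\in\Omega\setminus Y$ and $p_i\notin\Omega$, radii $0<r_i\leq\dist(p_i,X)$, and functions $J_i$ holomorphic near $\Omega$, such that, with
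\[
\delta_i=\dist(\zeta_i,X),\qquad D_i=D(\zeta_i,\delta_i/6),\qquad b_i(z)=\frac{r_i\,J_i(z)}{p_i-z},
\]
the following hold.
\begin{enumerate}
\item[\rm(i)] The disks $D(\zeta_i,\delta_i/12)$ cover $\Omega\setminus Y$.
\item[\rm(ii)] $\|J_i(A)\|\leq1$ for every matrix $A$ with $W(A)\subset\Omega$.
\item[\rm(iii)] $\sum_i|b_i(z)|^2\leq C$ for $z\in\Omega$.
\item[\rm(iv)] If $\zeta\in D_i\cap\Omega$, then $|b_i(\zeta)|\geq\rho^2$, and $|b_i[z,\zeta]|\leq C/\delta_i$ for all $z\in\Omega$.
\end{enumerate}
\end{lemma}

The damping factors $J_i$ are modeled on those in Jones's bounded solution of the $\bar\partial$ equation \cite{jo}. We build them from the double layer kernel, which makes $J_i(A)$ a contraction.

Lemma \ref{geo} is proved in section 2. Section 3 shows that a matrix which is a contraction up to a term of small trace has a bounded resolvent on a subspace of small codimension. In section 4 we apply this to each $b_i(A)$, add up the codimensions by means of (iii), and obtain Theorem \ref{th2}. Section 5 derives Theorem \ref{th1} by applying \eqref{crz} to an auxiliary operator. Examples and applications are in sections 6 and 7.

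\section{Proof of Lemma \ref{geo}}
We set $\delta(z)=\dist(z,X)$, a $1$-Lipschitz function. For a compact convex set $Z$, let $h_Z(\xi)=\max_{z\in Z}\Re(\bar\xi z)$ be its support function.

\begin{proof}[a) Choice of the disks and proof of {\rm(i)}]
Since $X$ is interior to $\Omega$, the function $\delta$ has a positive lower bound on $\Omega\setminus Y$. Hence there is a finite maximal family of points $\zeta_i\in\Omega\setminus Y$ with
\begin{equation}\label{sep}
|\zeta_i-\zeta_l|\geq\min(\delta_i,\delta_l)/12\qquad (i\neq l).
\end{equation}
Maximality gives (i).

Fix $i$. Since $\zeta_i\notin Y$, there is a unit vector $\omega$ with $\Re(\bar\omega\zeta_i)>(1{-}\tau)h_X(\omega)+\tau h_\Omega(\omega)$. Put
\[
a=\Re(\bar\omega\zeta_i)-h_X(\omega)\leq\delta_i,\qquad v=h_\Omega(\omega)-\Re(\bar\omega\zeta_i)\geq0 .
\]
Then $(1{-}\tau)a>\tau v$, so $a>0$ and $v<\delta_i/\tau$. Let $\omega_0$ be the unit vector with $\Re(\bar\omega_0\zeta_i)-h_X(\omega_0)=\delta_i$, and let $\xi=\omega+\omega_0/2$. We have $|\xi|\leq3/2$ and $\Re(\bar\omega\xi)\geq1/2$. Subadditivity of $h_X$ gives $\Re(\bar\xi\zeta_i)-h_X(\xi)\geq\delta_i/2$. Therefore, for $s\geq0$,
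\[
\delta(\zeta_i+s\xi)\geq s|\xi|+\delta_i/3,\qquad \dist(\zeta_i+s\xi,\Omega)>s/2-\delta_i/\tau .
\]
We choose $p_i=\zeta_i+(4\delta_i/\tau)\xi$ and $r_i=|p_i-\zeta_i|+\delta_i/3$. Then
\begin{equation}\label{pi}
r_i\leq\delta(p_i),\qquad |p_i-\zeta_i|\leq6\delta_i/\tau,\qquad r_i\leq7\delta_i/\tau,\qquad \dist(p_i,\Omega)\geq\delta_i/\tau .
\end{equation}

The ray $\zeta_i+s\xi$ meets $\partial\Omega$ at a point $\sigma_i$ with $|\sigma_i-\zeta_i|\leq3\delta_i/\tau$ and $\delta(\sigma_i)\geq\delta_i/3$. Let $\Gamma_i=\partial\Omega\cap D(\sigma_i,\delta_i/6)$. This disk misses $X$, so it does not contain all of $\partial\Omega$. Thus $\Gamma_i$ has length at least $\delta_i/6$. Moreover
\begin{equation}\label{gam}
|\sigma-\zeta_i|\leq4\delta_i/\tau\quad\text{and}\quad \delta_i/6\leq\delta(\sigma)\leq t_i:=5\delta_i/\tau\qquad\text{for }\sigma\in\Gamma_i .
\end{equation}
For a given $\sigma$, the points $\zeta_i$ with $\sigma\in\Gamma_i$ lie within $24\delta(\sigma)/\tau$ of $\sigma$, and by \eqref{sep} they are at least $\tau\delta(\sigma)/60$ apart. Comparing areas, we see that $\sigma$ belongs to at most $C$ of the sets $\Gamma_i$.
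\end{proof}

\begin{proof}[b) The functions $J_i$ and proof of {\rm(ii)}]
Let $\nu(\sigma)$ be the outward unit normal at $\sigma\in\partial\Omega$, let $ds$ denote arc length, and put $q(\sigma)=\sigma+\delta(\sigma)\nu(\sigma)$. We define
\[
\Phi_t(z)=\int_{\{\sigma\in\partial\Omega:\ \delta(\sigma)\leq t\}}\frac{\nu(\sigma)\,ds}{q(\sigma)-z},\qquad
J_i=\exp(-\kappa\,\Phi_{t_i}),\qquad \kappa=\frac{\tau\log\rho}{250}.
\]
These functions are holomorphic near $\Omega$, because $\delta$ has a positive lower bound on $\partial\Omega$. If $W(A)\subset\Omega$, then $\bar\nu(qI-A)$ has positive semidefinite real part, and so has its inverse. Hence $\Re\Phi_t(A)\geq0$ and $\|J_i(A)\|\leq1$. In particular $|J_i|\leq1$ on $\Omega$.
\end{proof}

\begin{proof}[c) Proof of {\rm(iii)}]
Fix $z\in\Omega$ and put $\ell(\sigma)=\Re\big(\overline{\nu(\sigma)}(\sigma-z)\big)\geq0$. Consider the positive measure on $\partial\Omega$
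\[
d\mu=\Re\frac{\nu}{q-z}\,ds=\frac{\delta(\sigma)+\ell(\sigma)}{|q-z|^2}\,ds ,
\]
so that $\Re\Phi_t(z)=\mu\{\delta\leq t\}$. Let $\varphi(\sigma)=\Re\Phi_{\delta(\sigma)}(z)$. The set $\{\varphi\leq y\}$ is an increasing union of sets $\{\delta\leq t\}$, each of measure at most $y$. Hence $\mu\{\varphi\leq y\}\leq y$, and
\[
\int_{\partial\Omega}e^{-2\kappa\varphi}\,d\mu=\int_0^\infty2\kappa e^{-2\kappa y}\mu\{\varphi\leq y\}\,dy\leq\frac1{2\kappa}.
\]
For $\sigma\in\Gamma_i$, \eqref{pi} and \eqref{gam} give $|q(\sigma)-p_i|\leq15\delta_i/\tau$, whence $|q(\sigma)-z|\leq16|p_i-z|$. Therefore $r_i^2/|p_i-z|^2\leq C\mu(\Gamma_i)$. Also $|J_i(z)|\leq e^{-\kappa\varphi(\sigma)}$ on $\Gamma_i$, since $\delta(\sigma)\leq t_i$ there. Using the bounded overlap of the $\Gamma_i$, we obtain
\[
\sum_i|b_i(z)|^2\leq C\sum_i\int_{\Gamma_i}e^{-2\kappa\varphi}\,d\mu\leq C/\kappa\leq C .\qedhere
\]
\end{proof}

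\begin{proof}[d) Proof of {\rm(iv)}]
Let $z\in\Omega\setminus X$. Since $\ell\geq0$ and $\delta(z)\leq\delta(\sigma)+|\sigma-z|$, we have
\[
|q-z|^2\geq|\sigma-z|^2+\delta(\sigma)^2\geq\tfrac14\big(|\sigma-z|^2+\delta(z)^2\big).
\]
By convexity, $\partial\Omega\cap D(z,R)$ has length at most $2\pi R$. An integration by parts in $R$ gives $\int_{\partial\Omega}|q-z|^{-2}ds\leq4\pi^2/\delta(z)$. Furthermore $\int_{\partial\Omega}\ell\,|\sigma-z|^{-2}ds\leq2\pi$, this integral being the angle under which $\partial\Omega$ is seen from $z$. Consequently
\begin{equation}\label{phi}
\Re\Phi_t(z)\leq2\pi+\frac{4\pi^2t}{\delta(z)},\qquad |\Phi_t'(z)|\leq\frac{4\pi^2}{\delta(z)} .
\end{equation}

Now let $\zeta\in D_i\cap\Omega$. Then $\delta(\zeta)\geq5\delta_i/6$, so $\Re\Phi_{t_i}(\zeta)\leq250/\tau$ and $|J_i(\zeta)|\geq1/\rho$. Since $|p_i-\zeta|\leq r_i-\delta_i/6$,
\[
\frac{r_i}{|p_i-\zeta|}\geq1+\frac{\delta_i}{6r_i}\geq1+\frac{\tau}{42}=\rho^3 .
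\]
Thus $|b_i(\zeta)|\geq\rho^2$.

By \eqref{pi}, $|b_i|\leq7$ on $\Omega$. This bounds $b_i[z,\zeta]$ when $|z-\zeta|\geq\delta_i/6$. Otherwise the segment $[z,\zeta]$ lies in $\Omega\cap D(\zeta_i,\delta_i/3)$, where $|b_i'|\leq C/\delta_i$ by \eqref{pi} and \eqref{phi}.
\end{proof}

\section{Some estimates of the resolvent}
\begin{lemma}\label{res}
Let $T$ be a matrix with spectral radius at most $1$. Assume $T^*T\leq I+G$ with $G\geq0$, and set $g=\tr G$. There is a subspace $L$ of codimension at most $g/\log\rho$ such that, for all $|\lambda|\geq\rho^2$,
\[
\|(\lambda I-T)^{-1}x\|\leq(\rho-1)^{-3/2}\|x\|\qquad(x\in L).
\]
For the same $\lambda$,
\[
\|(\lambda I-T)^{-1}\|\leq\frac1{\rho-1}\exp\Big(\frac{\rho+1}{(\rho-1)^2}\,g\Big).
\]
\end{lemma}
\begin{proof}
Weyl's monotonicity theorem gives $s_l(T)^2\leq1+s_l(G)$. Let
\[
Q=\sum_{j\geq0}\rho^{-2j}(T^j)^*T^j,\qquad\text{so that}\qquad Q-I=\rho^{-2}T^*QT,
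\]
and let $q_1\geq q_2\geq\cdots\geq1$ be the eigenvalues of $Q$. Horn's inequality \cite{ho} states that $\prod_{l\leq N}s_l(UV)\leq\prod_{l\leq N}s_l(U)s_l(V)$. Applied to $Q^{1/2}T$, it yields
\[
\prod_{l\leq N}(q_l-1)\leq\rho^{-2N}e^{g}\prod_{l\leq N}q_l .
\]
Take for $N$ the number of $q_l$ that exceed $\rho/(\rho-1)$. For these, $1-1/q_l>1/\rho$. Hence $\rho^{-N}\leq\rho^{-2N}e^g$, that is, $N\leq g/\log\rho$. Let $L$ be spanned by the eigenvectors for the remaining eigenvalues of $Q$. For $x\in L$ we have $\|T^jx\|\leq\rho^j\big(\rho/(\rho-1)\big)^{1/2}\|x\|$, and the Neumann series gives the first bound.

For the second bound, truncate the singular values of $T$ at $1$. This gives $T=T_0+R$, where $\|T_0\|\leq1$ and $R$ has trace norm at most $g$. For $|\lambda|\geq\rho$ write
\[
\lambda I-T=(\lambda I-T_0)(I-S),\qquad S=(\lambda I-T_0)^{-1}R .
\]
The trace norm of $S$ is at most $a:=g/(\rho-1)$. Since $s_l(I-S)\leq1+s_l(S)$, both $|\det(I-S)|$ and $|\det(I-S)|\,\|(I-S)^{-1}\|$ are at most $e^a$. The determinant does not vanish and tends to $1$ at infinity. So $u=a-\log|\det(I-S)|$ is nonnegative and harmonic in $\{|\lambda|>\rho\}\cup\{\infty\}$, with $u(\infty)=a$. Harnack's inequality gives $u\leq a(\rho+1)/(\rho-1)$ for $|\lambda|\geq\rho^2$. It remains to note that $\|(I-S)^{-1}\|\leq e^{u}$.
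\end{proof}

\section{Proof of Theorem \ref{th2}}
We first prove a more flexible statement.

\begin{proposition}\label{prop}
Let $X\subset W(A)$ be nonempty, compact and convex, and let $B\geq0$ satisfy
\begin{equation}\label{hyp}
\|x\|=1,\ \ \langle Bx,x\rangle\leq1\quad\Longrightarrow\quad\langle Ax,x\rangle\in X .
\end{equation}
Let $Y=(1{-}\tau)X+\tau W(A)$. There are subspaces $H_1\subset H_0$ of codimension at most $C\tr B$, with $H_0$ invariant and $A_0=A|_{H_0}$ having its spectrum in $X$, such that every matrix polynomial $F$ satisfies
\[
\|F(A_0)x\|\leq C\|F\|_Y\|x\|\quad(x\in H_1\otimes\C^m),\qquad \|F(A_0)\|\leq Ce^{C\tr B}\|F\|_Y .
\]
\end{proposition}

\begin{proof}[a) Choice of the subspaces]
Take a Schur basis for $A$ in which the eigenvalues lying in $X$ come first, and let $H_0$ be spanned by the corresponding basis vectors. Each remaining basis vector $e$ has $\langle Ae,e\rangle\notin X$, and so $\langle Be,e\rangle>1$. Thus $H_0$ has codimension at most $\tr B$. Let $B_0$ be the compression of $B$ to $H_0$.

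Let $\Omega$ be the closed $\gamma$-neighborhood of $W(A)$. It suffices to prove the proposition with $Y$ replaced by $(1{-}\tau)X+\tau\Omega$, with constants independent of $\gamma$. Indeed, we can then let $\gamma\to0$ along a sequence for which the subspaces $H_1$ converge. We keep the letter $Y$ for the larger set and apply Lemma \ref{geo}.

Put $T_i=b_i(A_0)$. Since $|b_i|\leq1$ on $X$, the spectral radius of $T_i$ is at most $1$. By (iii), and by \eqref{crz} applied to the column and to the row with entries $b_i$,
\begin{equation}\label{sq}
\sum_iT_i^*T_i\leq C\,I,\qquad\sum_iT_iT_i^*\leq C\,I .
\end{equation}
We claim that
\begin{equation}\label{near}
T_i^*T_i\leq I+G_i,\qquad\text{where } G_i=T_i^*B_0T_i .
\end{equation}
Let $y=T_ix$. If $\langle By,y\rangle\geq\|y\|^2$, then $\|T_ix\|^2\leq\langle G_ix,x\rangle$. Otherwise $\langle Ay,y\rangle/\|y\|^2\in X$ by \eqref{hyp}, and (ii) gives
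\[
r_i\|y\|\leq\|(p_iI-A_0)y\|=r_i\|J_i(A_0)x\|\leq r_i\|x\| .
\]
This proves \eqref{near}. By \eqref{sq}, the traces have a sum that does not depend on the number of disks:
\begin{equation}\label{cost}
\sum_i\tr G_i=\tr\Big(B_0\sum_iT_iT_i^*\Big)\leq C\tr B .
\end{equation}
Let $L_i\subset H_0$ be the subspace that Lemma \ref{res} associates with $T_i$, and define
\[
H_1=\{x\in H_0\,:\ T_ix\in L_i\text{ for all }i\}.
\]
Its codimension in $H_0$ is at most $\sum_i\tr G_i/\log\rho\leq C\tr B$.
\end{proof}

\begin{proof}[b) Splitting of $F$]
Assume $\|F\|_Y\leq1$. We localize in the manner of Vitushkin \cite{vitu}. Choose smooth functions $0\leq\theta_i\leq1$, supported in $D_i$, equal to $1$ on $D(\zeta_i,\delta_i/12)$, with $|\nabla\theta_i|\leq C/\delta_i$. On $\Omega$, set
\[
\chi=\prod_i(1-\theta_i),\qquad \psi_i=F\,\bar\partial\theta_i\prod_{l\neq i}(1-\theta_l).
\]
Then $\bar\partial(\chi F)=-\sum_i\psi_i$, and $\chi=1$ near $X$. By (i), $\chi$ and all the $\psi_i$ vanish on $\Omega\setminus Y$. Hence $\|\chi F\|_\Omega\leq1$ and $\|\psi_i\|_\Omega\leq C/\delta_i$. With $da$ denoting area, define
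\[
u_i(z)=\frac1\pi\int_{D_i\cap\Omega}\frac{b_i(z)^2}{b_i(\zeta)^2}\,\frac{\psi_i(\zeta)}{z-\zeta}\,da(\zeta),\qquad F_0=\chi F+\sum_iu_i .
\]
Each $u_i$ is continuous on $\Omega$, is holomorphic near $X$, and satisfies $\bar\partial u_i=\psi_i$ in the interior of $\Omega$. So $F_0$ is holomorphic in that interior. Since $|b_i|\geq1$ on $D_i\cap\Omega$, we have $\|u_i(z)\|\leq C|b_i(z)|^2$, and (iii) gives $\|F_0\|_\Omega\leq C$. Near $X$, which contains $\Sp(A_0)$, we have $F=F_0-\sum_iu_i$. Therefore, using \eqref{crz},
\begin{equation}\label{split}
F(A_0)=F_0(A_0)-\sum_iu_i(A_0),\qquad\|F_0(A_0)\|\leq C .
\end{equation}
\end{proof}

\begin{proof}[c) Proof of the bounds]
For $\zeta\in D_i\cap\Omega$, the identity $b_i(z)-b_i(\zeta)=(z-\zeta)\,b_i[z,\zeta]$ gives
\[
(A_0-\zeta I)^{-1}=b_i[A_0,\zeta]\,\big(T_i-b_i(\zeta)I\big)^{-1}.
\]
By (iv) and \eqref{crz}, we have $\|b_i[A_0,\zeta]\|\leq C/\delta_i$ and $|b_i(\zeta)|\geq\rho^2$. Lemma \ref{res} then shows that $(A_0-\zeta I)^{-1}$ has norm at most $C/\delta_i$ on $L_i$. Now
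\[
u_i(A_0)=\frac1\pi\int_{D_i\cap\Omega}b_i(\zeta)^{-2}\ T_i(A_0-\zeta I)^{-1}T_i\otimes\psi_i(\zeta)\,da(\zeta),
\]
and $D_i$ has area less than $\delta_i^2$. For $x\in H_1\otimes\C^m$ and $y\in H_0\otimes\C^m$ it follows that
\begin{equation}\label{ui}
|\langle u_i(A_0)x,y\rangle|\leq C\,\|(T_i\otimes I)x\|\,\|(T_i^*\otimes I)y\| .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{sq}, the sum over $i$ is at most $C\|x\|\,\|y\|$. Together with \eqref{split}, this is the first bound.

For general $x\in H_0\otimes\C^m$ we use the second estimate of Lemma \ref{res}. By \eqref{cost}, it gives \eqref{ui} with $Ce^{C\tr B}$ in place of $C$, and the second bound follows in the same way.
\end{proof}

\begin{proof}[d) Proof of Theorem \ref{th2}]
For $k=0$ both theorems follow from \eqref{crz}. If $k\geq1$ and $n\leq2$, both are trivial once $M\geq2$. So assume $k\geq1$ and $n\geq3$. For $t\geq0$ let
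\[
X_t=\{\langle Ax,x\rangle\,:\ \|x\|=1,\ \|\Pi x\|^2\leq t\},\qquad\mathcal K=\{(z,t)\,:\ z\in X_t\}\subset\C\times\mathbb R .
\]
The joint numerical range of three Hermitian matrices of order $n\geq3$ is convex \cite{ap}. Applied to $\Re A$, ${\rm Im}\,A$ and $\Pi$, this shows that $\mathcal K$ is closed and convex. In particular each $X_t$ is compact and convex, and it is nonempty because $k<n$.

We apply Proposition \ref{prop} with
\[
\tau=\eps^2/4,\qquad X=X_\tau,\qquad B=\Pi/\tau,
\]
so that $\tr B=k/\tau$. Since $W(A)=X_1$ and $\mathcal K$ is convex,
\begin{equation}\label{incl}
Y\subset X_{(1-\tau)\tau+\tau}\subset X_{\eps^2/2}\subset X_{\eps^2}=W_\eps(A,E).
\end{equation}
This proves \eqref{h1} and \eqref{h0} for polynomials. The set $W_\eps(A,E)$ is convex and contains $\Sp(A_0)$, so Runge's theorem extends them to holomorphic $F$.
\end{proof}

\section{Proof of Theorem \ref{th1}}
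We keep the setting of part d) above and write $t=\eps^2$. Let $P_1$ be the orthogonal projection onto $H_1$, let $K$ be the constant in the first bound of Proposition \ref{prop}, and let $\|\cdot\|_2$ denote the Frobenius norm. The aim is to replace $K$ by a constant close to $2$.

\begin{proof}[a) A dominating measure]
We claim that there is a probability measure $\mu$ on $Y$ such that
\begin{equation}\label{dom}
\|\Pi\,g(A)P_1\|_2^2\leq K^2k\int_Y|g|^2\,d\mu\qquad\text{for all polynomials }g .
\end{equation}
Apply Proposition \ref{prop} to a row $(g_1,\dots,g_m)$ of polynomials. Since $\Pi$ has rank $k$,
\[
\sum_l\|\Pi\,g_l(A)P_1\|_2^2\leq k\,\big\|\big(g_1(A)P_1,\dots,g_m(A)P_1\big)\big\|^2\leq K^2k\max_Y\sum_l|g_l|^2 .
\]
Thus the functions $K^2k\sum_l|g_l|^2-\sum_l\|\Pi g_l(A)P_1\|_2^2$ form a convex cone that is disjoint from the open cone of strictly negative continuous functions on $Y$. As in Pietsch's domination theorem, the Hahn--Banach theorem provides a probability measure that is nonnegative on the first cone. This is \eqref{dom}.
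\end{proof}

\begin{proof}[b) An auxiliary operator]
Let $1\leq d\leq\dim H_1$, let $V:\C^d\to H_1$ be an isometry, and set $c=2K^2k/t$. Consider the orthogonal sum of the space of $n\times d$ matrices, with the Frobenius norm, and of $L^2(c\mu)$. On it define $Z(U,h)=(AU,zh)$. The closure $\mathcal C$ of the set of pairs $(g(A)V,g)$, with $g$ a polynomial, is invariant under $Z$. We claim that the numerical range of $Z|_{\mathcal C}$ lies in $X_t$.

Let $w=(U,g)=(g(A)V,g)$ be a unit vector. Each nonzero column $x$ of $U$ gives a point $\|x\|^{-2}(\langle Ax,x\rangle,\|\Pi x\|^2)$ of $\mathcal K$, to which we assign the mass $\|x\|^2$. By \eqref{incl}, the points $(z,t/2)$ with $z\in Y$ also belong to $\mathcal K$, and we give them the mass distribution $c|g|^2d\mu$. The total mass is $1$, so the barycenter
\[
\Big(\langle Zw,w\rangle,\ \|\Pi U\|_2^2+\frac t2\,c\int_Y|g|^2d\mu\Big)
\]
lies in $\mathcal K$. By \eqref{dom} and the choice of $c$, its second coordinate is at most $tc\int_Y|g|^2d\mu\leq t$. Hence $\langle Zw,w\rangle\in X_t$. Since $X_t$ is closed, the claim follows.
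\end{proof}

\begin{proof}[c) Proof of the bound]
Apply the scalar inequality \eqref{crz} to $Z|_{\mathcal C}$ and to the vector $(V,1)$, whose squared norm is $d+c$. For every polynomial $f$ we get
\[
\|f(A)V\|_2^2\leq4\,(d+c)\,\|f\|_{X_t}^2 .
\]
Since $V$ takes its values in $H_0$, Runge's theorem extends this to the functions of Theorem \ref{th1}. Choosing for the columns of $V$ the first $d$ right singular vectors of $f(A)|_{H_1}$, we obtain
\[
s_d\big(f(A)P_1\big)\leq2\sqrt{1+c/d}\ \|f\|_{X_t}.
\]
Let $N$ be the codimension of $H_1$, and choose $M=M(\eps)$ so that $2N\leq Mk$ and $c\leq Mk$. For $Mk<j\leq n$, put $d=j-N>j/2$. Since $f(A)-f(A)P_1$ has rank at most $N$,
\[
s_j(f(A))\leq s_d\big(f(A)P_1\big)\leq2\Big(1+\frac c{2d}\Big)\|f\|_{X_t}\leq2\Big(1+\frac{Mk}j\Big)\|f\|_{X_t}.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} {\it For polynomials $f$, Theorem \ref{th1} also holds for bounded operators on a Hilbert space, with $s_j(T)=\sup_{\dim L=j}\inf_{x\in L,\,\|x\|=1}\|Tx\|$. Indeed, given $L$, compress $A$ to the span of $E$ and of the spaces $A^lL$, $0\leq l\leq\deg f$. This does not change $f(A)$ on $L$ and does not enlarge $W_\eps(A,E)$.}

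\section{Examples: limits of the estimates}
\paragraph{The factor 2.} Let $A$ be the direct sum of $j$ copies of $\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$, and let $f(z)=z$. Then $W(A)$ is the closed unit disk and $s_j(f(A))=2$. Letting $j\to\infty$, we see that the factor $2$ in \eqref{main} is optimal for every fixed $k$ and $\eps$.

\paragraph{The role of $\eps$.} Let $Ae_l=a_le_{l+1}$ for $l<n$ and $Ae_n=0$, with $n$ large. Take all weights equal to $1$, except for one weight $a_{l_0}=a>1$ in the middle, and let $E=\C e_{l_0+1}$. Then $W_\eps(A,E)$ lies in the disk $|z|\leq1+(a-1)\eps$, while $A^m$ has $m$ singular values equal to $a$. Both $a$ and $m$ are arbitrary, so no bound on any singular value is possible for $\eps=0$, even with $k=1$. Taking $a=9$ and $m=\lfloor1/(8\eps)\rfloor$, and noting that $9>3e$, we also find that $M(\eps)>m/2$.

\paragraph{The dependence on $k$.} The example $A=\Pi$, $f(z)=z$, with $\eps$ small, shows that $k$ singular values must be given up. Next take the shift above with $k$ consecutive middle weights equal to $2$ and the others equal to $1$. Let $E$ be spanned by the $k$ basis vectors onto which these weights map. Then $W_\eps(A,E)$ lies in the disk $|z|\leq1+\eps$. The invariant subspaces of $A$ are the spans of $e_l,\dots,e_n$. So for $n$ large, $\|A_0^k\|=2^k$ on every invariant subspace of codimension at most $Mk$. Thus the constant in \eqref{h0} must grow exponentially with $k$.

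\medskip
\noindent{\bf Remark.} {\it The proof gives $M(\eps)\leq(2/\eps)^\beta$ with an absolute exponent $\beta$. We have not optimized $\beta$, and the resulting constants are too large for practical use. We also leave open a stronger statement: does $|f(\langle Ax,x\rangle)|\leq\langle Bx,x\rangle$, for all unit vectors $x$, imply that the singular values of $f(A)$ are weakly majorized by a universal multiple of the eigenvalues of $B$?}

\section{Some Applications}
\subsection{GMRES}
Let $A$ be invertible, and let $r_m$ be the residual after $m$ steps of GMRES for $Ax=b$. Set
\[
\mathcal E_m=\min\{\|p\|_{W_\eps(A,E)}\,:\ \deg p\leq m,\ p(0)=1\}.
\]
This decays geometrically whenever $0\notin W_\eps(A,E)$, even if $0\in W(A)$. For instance, suppose that $\|A\|\leq1$ and that $\Re A$ has only $k$ eigenvalues below $\alpha>0$. Take for $E$ the span of their eigenvectors, and $\eps=\alpha/8$. Then $W_\eps(A,E)$ lies in the half-plane $\Re z\geq\alpha/2$.

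Theorem \ref{th2} gives two bounds. First, let the initial guess minimize $\|b-Ax\|$ over the space $A^{-1}(H_1^\perp)$, which has dimension at most $Mk$ and does not depend on $b$. Then $r_0\in H_1$, and \eqref{h1} gives
\[
\|r_m\|\leq M\,\mathcal E_m\,\|r_0\|\qquad\text{for all }m\text{ and all }b .
\]
Neither the dimension of the coarse space nor the constant depends on the conditioning of $A$ or of its eigenvectors. This is an existence statement; we do not claim that the space is cheap to compute.

Second, take any initial guess. Let $\lambda_1,\dots,\lambda_N$, $N\leq Mk$, be the eigenvalues of $A$ on the quotient $H/H_0$. The matrix $\prod_l(I-A/\lambda_l)$ maps $H$ into $H_0$, so \eqref{h0} gives
\[
\|r_{m+N}\|\leq Me^{Mk}\big(1+\|A\|\,\|A^{-1}\|\big)^{N}\,\mathcal E_m\,\|r_0\| .
\]

\subsection{Low rank perturbations and rational approximation}
Let $A=A'+R$ with $R$ of rank $k$, and let $E$ be the range of $R$. Then $|\langle Rx,x\rangle|\leq\|R\|\,\|\Pi x\|$ for unit vectors $x$. Theorem \ref{th1} gives, for polynomials $f$,
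\[
s_j(f(A))\leq3\max\{|f(z)|\,:\ \dist(z,W(A'))\leq\eps\|R\|\},\qquad 2Mk<j\leq n.
\]
The elementary bound ${\rm rank}\,(f(A)-f(A'))\leq k\deg f$ gives information only for $j>k\deg f$. Here the degree plays no role.

Finally, let $f$ and a rational function $r$ be holomorphic near $W_\eps(A,E)\cup\Sp(A)$. Both may have poles elsewhere in $W(A)$, as in the rational Krylov examples of \cite{cg}. By Theorem \ref{th1}, the error $f(A)-r(A)$ lies within $3\|f-r\|_{W_\eps(A,E)}$ of a matrix of rank at most $2Mk$. By Theorem \ref{th2},
\[
\|f(A)b-r(A)b\|\leq M\,\|f-r\|_{W_\eps(A,E)}\,\|b\|\qquad\text{for all }b\in H_1 ,
\]
where the subspace $H_1$ is the same for all $f$ and $r$.

\end{document}
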